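\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\newtheorem{rem}[te]{Remark}
\newtheorem{ex}[te]{Example}
\newcommand{\dok}{\noindent{\bf Proof. }}
\newcommand{\kdok}{\hfill $\Box$ \par \vspace*{2mm}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\BU}{{\mathbb U}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\cont}{{\mathfrak c}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\otp}{otp}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf AN ELEMENTARY PROOF OF VAUGHT'S CONJECTURE\\[1mm] FOR MONOMORPHIC THEORIES}
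\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Kurili\'c proved that a complete monomorphic theory with infinite models has either one or continuum many countable models, and that it has one iff some countable model is simply definable by an $\omega$-categorical linear order. His proof depends on Rubin's theorem on theories of linear orders and on the classification of the orders which chain a structure, which goes back to Frasnay. We give a short proof which uses neither. The classification is replaced by a single quantifier-free formula defining intervals. The models are obtained by replacing one convex subset of a linear order by an arbitrary sum of its copies. Only textbook facts are assumed, and Rubin's theorem for pure linear orders is reproved on the way.
\end{abstract}

\section{Introduction}\label{S1}
For a complete first order theory $\CT$ with infinite models, let $I(\CT,\omega)$ be the number of isomorphism types of its countable models. Vaught's conjecture \cite{Vau} asserts that, in a countable language, $I(\CT,\omega)>\omega$ implies $I(\CT,\omega)=\cont$. One of the first cases to be settled was that of linear orders \cite{Rub}.

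\begin{te}[Rubin]\label{TRub}
The theory of an infinite linear order has either one or $\cont$ countable models, up to isomorphism.
\end{te}

A relational structure is {\it monomorphic} if any two of its finite substructures of equal size are isomorphic, and a complete theory is {\it monomorphic} if its models are. Linear orders are monomorphic, so the main result of \cite{K1} extends Theorem \ref{TRub}.

\begin{te}[Kurili\'c]\label{TMain}
Let $\CT$ be a complete monomorphic theory with infinite models, in a relational language of any size. If some countable model of $\CT$ is simply definable by an $\omega$-categorical linear order on its domain, then $I(\CT,\omega)=1$. Otherwise $I(\CT,\omega)=\cont$.
\end{te}

The proof in \cite{K1}, like that of its extension in \cite{K2}, rests on two substantial results. One is Rubin's theorem, proved in \cite{Rub} by an extensive analysis of types in linear orders; its refinement by Rast \cite{Rast} builds on the same analysis. The other is the description, by Gibson, Pouzet and Woodrow \cite{Gib}, of all linear orders in which a given structure is simply definable. It derives from theorems of Frasnay \cite{Fras} and of Hodges, Lachlan and Shelah \cite{HLS}. In \cite{K1} this description is combined with a case analysis of end points and cuts, in order to count the orders which yield the same model of $\CT$.

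Our proof uses neither result, and it counts intervals instead of whole orders. In Section \ref{S2} we show that, outside a trivial case, a structure simply definable in a linear order defines, with parameters, each interval having infinitely many points on both sides. So one countable model accounts for only countably many order types of such intervals. In Section \ref{S3} we construct $\cont$ of these types directly. This proves Theorem \ref{TMain}, and Theorem \ref{TRub} with it. A reader who prefers to quote Theorem \ref{TRub}, as \cite{K1} does, may replace all four claims of that section by Remark \ref{RRub}. Section \ref{S4} gives two illustrations.

We assume the compactness and L\"owenheim--Skolem theorems, Ramsey's theorem, the Ryll-Nardzewski theorem (see \cite{Hodg}), and Fact \ref{FEF} below.

Several of our steps have earlier sources. Claim \ref{CChain} is due to Fra\"{\i}ss\'e, and to Pouzet for infinite languages (see \cite{Fra,K1}). Claim \ref{CDef} elaborates the classical argument which extracts an order from an indiscernible sequence that is not an indiscernible set \cite{Mor}; compare also \cite{Gui}. Claim \ref{CAx} is a form of Rosenstein's theorem that $\omega$-categorical orders are finitely axiomatizable \cite{Ros1,Ros2} (see also \cite{Sch}). Claim \ref{CCond} uses the condensation method of L\"auchli and Leonard \cite{LL}. The idea of obtaining models as sums of copies of a ``self-additive'' order is Rubin's, and is also central in \cite{Rast}. What we add to it is a direct construction of a self-additive order whose copies can be recognized in every such sum. The construction borrows three devices from the combinatorics of words: minimal hereditary classes (see \cite{AP}), sesquipowers or Zimin words (see \cite{Lot}), and B\"uchi's use of Ramsey's theorem \cite{Buc}. All these steps are proved below.

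\paragraph{Monomorphic structures}
We fix a relational language $L=\langle R_i:i\in I\rangle$, where $R_i$ has arity $n_i$. An $L$-structure $\Y$ is {\it simply definable} by a linear order $\X=\langle Y,<\rangle$ on its domain if each $R_i^\Y$ is defined in $\X$ by a quantifier-free formula without parameters. We then also say that $\X$ {\it chains} $\Y$. By the {\it type} of a tuple in $\Y$ we always mean its quantifier-free $L$-type, equality included.

\paragraph{Linear orders}
An {\it interval} of a linear order $\X$ is a set $[a,b)$, where $a<b$ are elements of $\X$. It is {\it inner} if there are infinitely many points below $a$ and infinitely many above $b$. The order type of $\A$ is $\otp(\A)$, and $\omega^*$, $\zeta$, $\eta$ are the order types of the negative integers, the integers and the rationals. The product $\A\cdot\J$ is the sum $\sum_{j\in\J}\A$. Countable orders may be finite or empty.

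We write $\A\equiv_k\B$ if $\A$ and $\B$ satisfy the same sentences of quantifier rank at most $k$. The following are standard consequences of the Ehrenfeucht--Fra\"{\i}ss\'e game (see \cite{Ros2}, Chapters 6 and 13).

\begin{fac}\label{FEF}
For linear orders and $k\in\omega$ we have:

(a) The relation $\equiv_k$ has finitely many classes, each defined by a sentence.

(b) If $\A\equiv_{k+1}\B$, then for each $a\in A$ there is $b\in B$ such that $(-\infty,a)\equiv_k(-\infty,b)$ and $(a,\infty)\equiv_k(b,\infty)$.

(c) If $\A_j\equiv_k\B_j$ for all $j\in\J$, then $\sum_{j\in\J}\A_j\equiv_k\sum_{j\in\J}\B_j$. If $\J\equiv_k\J'$, then $\A\cdot\J\equiv_k\A\cdot\J'$.

(d) $\zeta\cdot\J\equiv\zeta$, for each non-empty $\J$.
\end{fac}

\section{Monomorphic theories}\label{S2}
In this section we pass from a monomorphic structure to a linear order, and then recover the inner intervals of that order from the structure.

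\begin{cla}[Fra\"{\i}ss\'e, Pouzet]\label{CChain}
Each infinite monomorphic structure $\Y$ is chained by some linear order.
\end{cla}
\dok
The $m$-tuples of distinct elements of $Y$ have at most $m!$ types. Order $Y$ arbitrarily. Ramsey's theorem gives infinite sets $Y\supset H_1\supset H_2\supset\cdots$ such that all increasing $m$-tuples from $H_m$ have the same type $q_m$. Each $n$-element substructure of $\Y$ is isomorphic to one contained in $H_n$. Hence it has a linear order in which, for every $m\leq n$, all increasing $m$-tuples have type $q_m$. By propositional compactness, $Y$ has a linear order with this property for all $m$. Now the type of any tuple depends only on the relations $<$ and $=$ between its entries. So each $R_i^\Y$ is defined by a finite disjunction of such patterns.
\kdok

\begin{cla}\label{CDef}
Let $\X=\langle Y,<\rangle$ chain an infinite structure $\Y$. Then either every linear order on $Y$ chains $\Y$, or each inner interval of $\X$, together with its order, is definable in $\Y$ with parameters.
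\end{cla}
\dok
For $0\leq j\leq n$, let $p^n_j$ be the type of $\langle c_1,\dots,c_n,y\rangle$, where $c_1<\dots<c_n$, the point $y$ differs from them, and exactly $j$ of them are below $y$. It is well defined because $\X$ chains $\Y$.

Suppose that $p^n_0=\dots=p^n_n$ for every $n$. Then the type of a tuple of distinct elements is unchanged when one entry is replaced by a new element. Any two such tuples of equal length are connected by these replacements, through a third tuple disjoint from both. So each $R_i^\Y$ is defined by a Boolean combination of equalities, and every linear order on $Y$ chains $\Y$.

Otherwise, fix $n$ such that the types $p_j:=p^n_j$ are not all equal. Only finitely many types of $(2n+1)$-tuples occur in $\Y$, so there is a quantifier-free formula $\theta$ satisfied exactly by the $(2n+1)$-tuples having the same type as the increasing ones. We show that, whenever $a_1<\dots<a_n<b_1<\dots<b_n$ and $y\in Y$,
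\begin{equation}\label{EQtheta}
\Y\models\theta[\bar a,y,\bar b]\quad\mbox{iff}\quad a_n<y<b_1 .
\end{equation}
The implication from right to left is clear. Assume $\Y\models\theta[\bar a,y,\bar b]$; in particular, $y$ is not an entry of $\bar a$ or $\bar b$. Suppose that $y<a_n$. For $1\leq j\leq n$, let $\bar c$ consist of the last $j$ entries of $\bar a$ and the first $n-j$ entries of $\bar b$. By the choice of $\theta$, the tuple $\langle\bar c,y\rangle$ has type $p_j$. But fewer than $j$ entries of $\bar c$ are below $y$, so $p_j=p_l$ for some $l<j$. By induction, all $p_j$ are equal to $p_0$, a contradiction. Symmetrically, $y>b_1$ would make all $p_j$ equal to $p_n$. This proves (\ref{EQtheta}).

Given an inner interval $[a,b)$, choose $\bar a$ and $\bar b$ as above, with $a_n=a$ and $b_1=b$. By (\ref{EQtheta}), the formula $v=a\lor\theta(\bar a,v,\bar b)$ defines $[a,b)$. By (\ref{EQtheta}) again, for $x,y\in[a,b)$ we have $x<y$ iff $\Y\models\theta[a_1,\dots,a_{n-1},x,y,\bar b]$.
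\kdok

\section{Vaught's Conjecture}\label{S3}
We first deduce Theorem \ref{TMain} from the following statement about linear orders, and then prove that statement.

\begin{te}\label{TInt}
If a countably infinite linear order $\X$ is not $\omega$-categorical, then the inner intervals of the countable models of $\Th(\X)$ have $\cont$ order types.
\end{te}

\noindent{\bf Proof of Theorem \ref{TMain}.}
Take a model of $\CT$. By Claim \ref{CChain}, its relations are defined in some linear order by quantifier-free formulas $\varphi_i$, $i\in I$. Let $\X_0$ be a countable order elementarily equivalent to that one. For any linear order $\X$, let $\Y_\X$ be the $L$-structure defined in $\X$ by the formulas $\varphi_i$. Substituting $\varphi_i$ for $R_i$ in the sentences of $\CT$, we see that
\begin{equation}\label{EQmod}
\X\equiv\X_0\quad\mbox{implies}\quad\Y_\X\models\CT .
\end{equation}
If $n_i=n_j$ and $\varphi_i=\varphi_j$, then $\CT$ says that $R_i$ and $R_j$ coincide. Discarding such repetitions changes neither $I(\CT,\omega)$ nor the orders which chain a model. So we may assume that $L$ is countable, and then $I(\CT,\omega)\leq\cont$.

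\medskip\noindent
{\bf Case A:} {\it An $\omega$-categorical order $\X$ chains some countable model $\Y$ of $\CT$.}
By the Ryll-Nardzewski theorem, $\Aut(\X)$ has finitely many orbits on $n$-tuples, for each $n$. So does the larger group $\Aut(\Y)$, and the same theorem gives $I(\CT,\omega)=1$.

\medskip\noindent
{\bf Case B:} {\it No $\omega$-categorical order chains a countable model of $\CT$.}
For a countable $\Y\models\CT$, let $D(\Y)$ be the set of order types of the linear orders, on subsets of $Y$, which are definable in $\Y$ with parameters. This set is countable and depends only on the isomorphism type of $\Y$.

Let $\X\equiv\X_0$ be countable. By (\ref{EQmod}), $\Y_\X$ is a model of $\CT$, so no order of type $\eta$ chains it. By Claim \ref{CDef}, $D(\Y_\X)$ contains the order types of all inner intervals of $\X$. Since $\X_0$ chains $\Y_{\X_0}$, it is not $\omega$-categorical. Theorem \ref{TInt} now gives $\cont\leq\omega\cdot I(\CT,\omega)$, whence $I(\CT,\omega)=\cont$.
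\kdok

We turn to Theorem \ref{TInt}. From now on, ``type'' means order type. Call a countable linear order {\it tame} if its convex subsets have only finitely many types. Clearly, convex subsets and finite sums of tame orders are tame. So in a countable order $\X$ the relation
$$
x\sim y\quad\mbox{iff}\quad x=y\ \mbox{ or the interval }[\min\{x,y\},\max\{x,y\})\mbox{ is tame}
$$
is an equivalence relation with convex classes. Let $\CK(\X)$ be the countable set of types of the tame intervals of $\X$.

\begin{cla}\label{CAx}
For each tame order $\Z$ there is a sentence $\sigma_\Z$ whose countable models are exactly the copies of $\Z$.
\end{cla}
\dok
By a {\it segment} we mean here a set $(a,b)$, where $a=-\infty$ and $b=\infty$ are allowed. The segments of $\Z$ have finitely many types, so there is $k$ such that $\equiv_k$ implies $\equiv$ among them. By Fact \ref{FEF}(a), there is a sentence $\sigma_\Z$ saying that the structure is a linear order, that it is $\equiv_k\Z$, and that each of its segments is $\equiv_{k+1}$ to a segment of $\Z$. Clearly $\Z\models\sigma_\Z$.

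Let $\Z'$ be a countable model of $\sigma_\Z$, and let $S\subset Z$ and $S'\subset Z'$ be segments with $S\equiv_kS'$. There is a segment $S''$ of $\Z$ with $S''\equiv_{k+1}S'$. Then $S\equiv_kS''$, so $S\equiv S''$, and hence $S\equiv_{k+1}S'$.

Consider the finite increasing partial maps from $\Z$ to $\Z'$ whose domain and range cut the two orders into segments which are respectively $\equiv_k$. The empty map is one of them. By the previous paragraph and Fact \ref{FEF}(b), they form a back-and-forth system. So $\Z\cong\Z'$.
\kdok

\begin{cla}\label{CCond}
If $\X$ is countable and $\CK(\X)$ is finite, then $\X$ is tame.
\end{cla}
\dok
Let $S$ be a non-empty convex subset of a $\sim$-class. If $S$ has no maximum, then by Ramsey's theorem it has a cofinal sequence $x_0<x_1<\cdots$ such that all intervals $[x_n,x_{n+1})$ have the same type. The same applies at the lower end. Thus $\otp(S)=\alpha+\beta+\gamma$, where $\alpha$ is $0$ or $s\cdot\omega^*$, $\beta$ is $0$ or $s'$, and $\gamma$ is $1$ or $s''\cdot\omega$, for some $s,s',s''\in\CK(\X)$. So the types of all convex subsets of $\sim$-classes, including $0$, form a finite set $\Theta$. In particular, every class is tame.

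Suppose that there is more than one class. No two classes are adjacent, since their union would be tame. Hence $\X/{\sim}$ is densely ordered. Colour each class by its type, and choose a non-empty convex set $Q\subset\X/{\sim}$ without end points in which the fewest colours occur. Each of these colours is dense in $Q$. By Cantor's back-and-forth argument, every non-empty convex subset of $Q$ without end points is isomorphic to $Q$ as a coloured order. So its union has the type $\tau:=\otp(\bigcup Q)$.

Take a convex subset of $\bigcup Q$ which meets at least two classes, and split off its parts in the first and the last class that it meets, if these exist. What remains has type $\tau$. So the subset has type $\alpha+\tau+\gamma$, with $\alpha,\gamma\in\Theta$. It follows that $\bigcup Q$ is tame and therefore lies in one class, a contradiction.
\kdok

A {\it piece} of a linear order is a non-empty subset of the form $[x,y)$ or $[x,\infty)$. Thus the pieces of an interval of $\X$ are just the intervals of $\X$ contained in it. For types $s$ and $t$, write $t\sqsubseteq s$ if $s$ has a piece of type $t$. This relation is reflexive and transitive on $\CK(\X)$, and $\CK(\X)$ is closed downwards under it.

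\begin{cla}\label{CMin}
If a countable order $\X$ is not tame, then there is an infinite, downward closed set $\CM\subset\CK(\X)$ with the following property. For any $t_1,\dots,t_r\in\CM$, not necessarily distinct, all but finitely many $s\in\CM$ have pairwise disjoint pieces of types $t_1,\dots,t_r$.
\end{cla}
\dok
By Claim \ref{CCond}, the set $\CK_0:=\CK(\X)=\{\tau_n:n\in\omega\}$ is infinite. Let $\CK_{n+1}:=\{s\in\CK_n:\tau_n\not\sqsubseteq s\}$ if this set is infinite, and $\CK_{n+1}:=\CK_n$ otherwise. Each $\CK_n$ is infinite and downward closed. Put $\CM:=\bigcap_n\CK_n$.

To see that $\CM$ is infinite, pick distinct $s_n\in\CK_n$. By compactness, there is a countable order $\Z$ satisfying every sentence that holds in all but finitely many $s_n$. Then each sentence true in $\Z$ holds in infinitely many $s_n$. By Claim \ref{CAx}, $\Z$ is not tame, and by Claim \ref{CCond}, $\CK(\Z)$ is infinite. If $t\in\CK(\Z)$, then the sentence ``some interval satisfies $\sigma_t$'' holds in infinitely many $s_n$. For these $n$ we have $t\sqsubseteq s_n$, so $t\in\CK_n$. Hence $\CK(\Z)\subset\CM$.

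We prove the last property by induction on $r$. If $\tau_n\in\CM$, then $\tau_n\in\CK_{n+1}$, so the second alternative was used at step $n$. Thus $\tau_n\sqsubseteq s$ for all but finitely many $s\in\CM$, which is the case $r=1$. Let $N\subset\CM$ be the finite set of exceptions for $t_1,\dots,t_r$. An exception for $t_1,\dots,t_{r+1}$ either has no piece of type $t_{r+1}$, or equals $s'+t_{r+1}+s''$ with $s',s''\in N\cup\{0\}$. There are finitely many of each kind.
\kdok

\begin{cla}\label{CC}
If a countable order $\X$ is not tame, then there is a countably infinite order $\BC$ without end points such that:

(a) Every interval of $\BC$ is tame, but no set $[x,\infty)$, $x\in C$, is tame.

(b) Some countable model of $\Th(\X)$ has the form $\A+\BC+\B$.

(c) $\BC\cdot\J\equiv\BC$, for each non-empty linear order $\J$.
\end{cla}
\dok
Take $\CM=\{t_n:n\in\omega\}$ from Claim \ref{CMin}. We build orders $\BU_0\subset\BU_1\subset\cdots$ with types in $\CM$, starting with any such $\BU_0$. Given $\BU_n$, choose $s\in\CM$ with $\otp(\BU_n)\sqsubseteq s$ and $t_n\sqsubseteq s$. Then choose an order with type in $\CM$ having three disjoint pieces of type $s$. In each of the three select a piece isomorphic to $\BU_n$. Let $\BU_{n+1}$ be the convex hull of the selected pieces, and identify $\BU_n$ with the middle one. The hull is a piece, so its type is in $\CM$. It begins and ends with copies of $\BU_n$, and it contains the middle piece of type $s$, hence a piece of type $t_n$.

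Put $\BC:=\bigcup_n\BU_n$. Each $\BU_n$ is convex in $\BC$, and for $n<m$ we can write
$$
\BU_m=\E_{nm}+\BU_n+\F_{nm},
$$
where $\E_{nm}$ is a piece of $\BU_m$ beginning with a copy of $\BU_n$, and $\F_{nm}$ is a piece of $\BU_m$ ending with a copy of $\BU_n$. In particular, $\BC$ has no end points.

(a) Each interval of $\BC$ lies in some $\BU_n$, so it is tame. A set $[x,\infty)$ contains $\F_{n,n+1}$, and so a convex copy of $\BU_n$, for all large $n$. Hence it has convex subsets of all the infinitely many types in $\CM$.

(b) Add to $\Th(\X)$ constants $a_n,b_n$ and axioms saying that $\cdots<a_1<a_0<b_0<b_1<\cdots$ and that
$$
[a_0,b_0)\models\sigma_{\BU_0},\qquad [a_{n+1},a_n)\models\sigma_{\E_{n,n+1}},\qquad [b_n,b_{n+1})\models\sigma_{\F_{n,n+1}}.
$$
Every $\BU_m$ is isomorphic to an interval of $\X$, so each finite set of these axioms can be satisfied in $\X$. In a countable model of all of them, the convex set $\bigcup_n[a_n,b_n)$ is isomorphic to $\BC$, by Claim \ref{CAx}.

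(c) Fix $k$. By Fact \ref{FEF}(c) we may compute sums and products with $\equiv_k$-classes. By Ramsey's theorem there is an infinite $H\subset\omega$ such that, for $n<m$ in $H$, the classes $u$, $e$, $f$ of $\BU_n$, $\E_{nm}$, $\F_{nm}$ do not depend on $n$ and $m$. So the class of $\BC$ is $e\cdot\omega^*+u+f\cdot\omega$.

For $n<m<l$ we have $\E_{nl}=\E_{ml}+\E_{nm}$ and $\F_{nl}=\F_{nm}+\F_{ml}$, so $e+e=e$ and $f+f=f$. Together with $u=e+u+f$, this gives
$$
e+u=u=u+f .
$$
Since $\E_{nm}$ begins and $\F_{nm}$ ends with a copy of $\BU_n$, there are classes $v,w$ with $e=u+v$ and $f=w+u$. Put $g:=w+e$. Then
$$
g+u=w+e+u=w+u=f,\qquad u+g=u+w+u+v=u+f+v=u+v=e .
$$
Regrouping the terms of an $\omega$-sum, we obtain
$$
u+f\cdot\omega=u+(g+u)\cdot\omega=(u+g)\cdot\omega=e\cdot\omega .
$$
Hence $\BC\equiv_k\E\cdot\zeta$, where $\E$ is any order in the class $e$. By Fact \ref{FEF}(c) and (d),
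$$
\BC\cdot\J\equiv_k\E\cdot(\zeta\cdot\J)\equiv_k\E\cdot\zeta\equiv_k\BC .
$$
As $k$ was arbitrary, (c) follows.
\kdok

\noindent{\bf Proof of Theorem \ref{TInt}.}
By Claim \ref{CAx}, $\X$ is not tame. Take $\A$, $\BC$ and $\B$ from Claim \ref{CC}. Let $\J$ be a countably infinite order with a first and a last element; there are $\cont$ types of such orders. By Claim \ref{CC}(b), (c) and Fact \ref{FEF}(c), the order $\A+\BC\cdot\J+\B$ is a countable model of $\Th(\X)$.

Pick $a$ in the first copy of $\BC$ and $b$ in the last. Since $\BC$ has no end points, the interval $[a,b)$ is inner and meets every copy. By Claim \ref{CC}(a), two of its points are $\sim$-equivalent iff they lie in the same copy. Thus $[a,b)/{\sim}\cong\J$, and the type of $[a,b)$ determines the type of $\J$.
\kdok

This completes the proof of Theorem \ref{TMain}.

\begin{rem}\label{RRub}\rm
If Theorem \ref{TRub} is taken as known, Theorem \ref{TInt} follows without Claims \ref{CAx}--\ref{CC}. It suffices to find, in a countable model of $\Th(\X)$, one infinite inner interval which is not $\omega$-categorical, since it can then be replaced by any of the $\cont$ countable models of its theory.

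Suppose that there is none. Then $\X$ has no convex subset of type $\omega$ or $\omega^*$, for otherwise compactness would give an infinite discrete inner interval. So $\X=\F+\Z+\F'$, where $\F,\F'$ are finite and $\Z$ has no end points. The countable models of $\Th(\X)$ have the form $\F+\Z'+\F'$ with $\Z'\equiv\Z$, and all intervals of $\Z'$ are inner. In a suitable countable elementary extension, $\Z$ lies inside one interval, which is $\omega$-categorical. By the Ryll-Nardzewski theorem, the intervals of $\Z$ therefore have only finitely many complete theories. Every interval of every $\Z'$ satisfies one of these theories, so its type belongs to a fixed finite set. By Ramsey's theorem, $\Z'$ has type $s\cdot\omega^*+s'+s''\cdot\omega$, with $s,s',s''$ in that set. Thus $1<I(\Th(\X),\omega)<\omega$, contrary to Theorem \ref{TRub}.
\end{rem}

\section{Examples}\label{S4}
\begin{ex}\rm
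{\it In Claim \ref{CDef} the whole order need not be definable.}

Let $\X$ be the rational line, and let $\Y$ be its cyclic order, in which $S(x,y,z)$ means that $x<y<z$ or $y<z<x$ or $z<x<y$. For $a<b$, the formula $S(a,v,b)$ defines $(a,b)$, as in (\ref{EQtheta}). Now let $P$ be a non-empty finite set of parameters. The arc $(\max P,\infty)+(-\infty,\min P)$ has type $\eta$. So some automorphism of $\Y$ fixes $P$ pointwise and sends a point above $P$ to a point below $P$. Hence $<$ is not definable in $\Y$ over $P$. This is the reason for counting intervals.
\end{ex}

\begin{ex}\rm
{\it The order $\BC$ need not occur in $\X$ itself.}

For $\X=\omega$ we have $\CM=\CK(\X)=\{1,2,3,\dots\}$. The orders $\BU_n$ are finite and $\BC$ has type $\zeta$, so the change of model in Claim \ref{CC}(b) is necessary. With $\A=\omega$ and $\B$ empty, the construction gives the familiar models $\omega+\zeta\cdot\J$. In the general case, tame intervals play the part that finite intervals play here.
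\end{ex}

\end{document}
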